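\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{titlesec}
\titlelabel{\thetitle.\quad}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{A Short Proof of the Optimality and Uniqueness of the Similar Test of No Mediation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In large samples, testing for an indirect effect often amounts to testing whether the product of two normal means is zero. When the level $\alpha$ is a unit fraction, Miles and Chambaz give a test that is similar, minimax optimal, and the only similar test with a nondecreasing boundary. The existing uniqueness proofs determine the boundary one step at a time. We obtain all of it from a single inversion: on the uniform scale, similarity says that the boundary and its distribution function differ by $\alpha$, and inverting this relation shows that the distance from the boundary to the diagonal is periodic. The argument does not assume that the boundary is monotone, and it also shows that $\alpha$ must be a unit fraction. Similarity and minimax optimality follow together from Chebyshev's sum identity.
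\end{abstract}

\section{\centering INTRODUCTION}
\label{sec:intro}

Mediation analysis asks whether an exposure acts on an outcome by way of an intermediate variable. In the usual linear models this indirect effect is a product of two coefficients, so the hypothesis of no mediation is the union of two coordinate axes. Where the axes cross, the test of \citet{sobel} and the joint significance test reject far less often than their nominal level $\alpha$. In this article we give a short, self-contained proof of the main result of \citet{mc}, which describes a test free of this defect.

Their test is defined when $1/\alpha$ is an integer. It cuts the unit interval into bins of length $\alpha$ and rejects when the two-sided $p$-values of the two coefficients fall in the same bin. The result has three parts. The test is similar (their Theorem~1), it is minimax optimal (their Corollary~1), and it is the only similar test generated by a nondecreasing boundary function (their Theorem~2).

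Rejection regions made of boxes along a diagonal appear for related hypotheses in \citet{lehmann}, \citet{ns}, and \citet{berger}. For mediation, \citet[Theorem~2]{vgvg} proved that a similar test with a nondecreasing c\`adl\`ag boundary exists precisely when $1/\alpha$ is an integer, and that it is then unique. \citet[Theorem~1]{hillier} gave another construction of the same test. \citet[Proposition~3.1]{mms} proved that an analogous test of sign congruence is unbiased, by a different argument from the one used here.

The proofs closest to ours are those of \citet{mc} and \citet{vgvg}. Checking similarity already takes only a few lines, and the work lies in uniqueness. Both articles use completeness of the normal family to show that a conditional rejection probability must equal $\alpha$, and we borrow this reduction. Both then recover the boundary step by step. Miles and Chambaz do so by induction on a two-part lemma, each part involving an argument by contradiction. Van Garderen and van Giersbergen construct the steps iteratively and treat noninteger $1/\alpha$ as a further case. We replace this stage by the one-line calculation \eqref{eq:shift} below, and we dispense with the monotonicity assumption. We also supply the lower bound on power that minimax optimality requires, since it does not follow from similarity alone.

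Section~\ref{sec:prelim} sets up the problem on the uniform scale. Section~\ref{sec:minimax} states the results and explains the idea behind each, and Section~\ref{sec:discussion} comments on their scope. Complete proofs are in Appendix~\ref{sec:proofs}.

\section{\centering PRELIMINARIES}
\label{sec:prelim}

We work in the Gaussian limit experiment, in which the results of \citet{mc} are stated. Let $X\sim\mathcal N(\delta_x,1)$ and $Y\sim\mathcal N(\delta_y,1)$ be independent, and consider testing $H_0:\delta_x\delta_y=0$ against $H_1:\delta_x\delta_y\neq0$. Fix $\alpha\in(0,1)$. A Borel rejection region $R\subset\mathbb R^2$ has power function $\beta_R(\delta_x,\delta_y):=\Pr_{\delta_x,\delta_y}\{(X,Y)\in R\}$, which is continuous by dominated convergence. The region has \emph{level $\alpha$} if $\beta_R\le\alpha$ on $H_0$, and it is \emph{similar} if $\beta_R=\alpha$ on $H_0$. It is \emph{minimax optimal} if it maximizes $\inf_{H_1}\beta_R$ among all regions of level $\alpha$.

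Write $\phi$ and $\Phi$ for the standard normal density and distribution function. The map $\Psi:=2\Phi-1$ is an increasing bijection from $[0,\infty)$ to $[0,1)$, and both it and its inverse preserve null sets. Put
\[
U:=\Psi(|X|),\qquad V:=\Psi(|Y|),
\]
so that $1-U$ and $1-V$ are the two-sided $p$-values. Since $\phi(t-\delta)+\phi(t+\delta)=\Psi'(t)e^{-\delta^2/2}\cosh(\delta t)$, the density of $U$ on $[0,1)$ is
\begin{equation}
\label{eq:density}
u\mapsto e^{-\delta_x^2/2}\cosh\{\delta_x\Psi^{-1}(u)\},
\end{equation}
and likewise for $V$. This density equals one if $\delta_x=0$ and is strictly increasing otherwise.

We use the completeness of the normal location family \citep[Theorem~4.3.1]{lr}: if $h$ is bounded and Borel and $E_{\delta_x}h(X)=0$ for every $\delta_x$, then $h=0$ almost everywhere. Indeed, the entire function $z\mapsto\int e^{zx}h(x)\phi(x)\,dx$ then vanishes on the real line and hence everywhere, so $h\phi$ has zero Fourier transform.

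\section{\centering THE MINIMAX OPTIMAL TEST}
\label{sec:minimax}

The three statements below are numbered to match their counterparts in \citet{mc}, and each contains its counterpart.

\subsection{Similarity and Optimality When $\alpha$ Is a Unit Fraction}

Let $\alpha=1/m$ for an integer $m\ge2$, and define the bins $B_k:=((k-1)\alpha,k\alpha)$ for $k=1,\ldots,m$. The rejection region of Miles and Chambaz is
\[
R_{mm}:=\bigcup_{k=1}^m\{(x,y):\Psi(|x|)\in B_k,\ \Psi(|y|)\in B_k\}.
\]

\begin{theorem}
\label{thm:similar}
The power of $R_{mm}$ equals $\alpha$ at every point of $H_0$ and exceeds $\alpha$ at every point of $H_1$.
\end{theorem}

The reason is that the power exceeds $\alpha$ by a multiple of the covariance between the bin probabilities of $U$ and those of $V$. Under $H_0$ one of these two sequences is constant, and under $H_1$ both increase.

\begin{corollary}
\label{cor:minimax}
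The region $R_{mm}$ is minimax optimal, and $\inf_{H_1}\beta_{R_{mm}}=\alpha$.
\end{corollary}

Similarity alone would not give the corollary. Pairing $B_k$ with $B_{m+1-k}$ also yields a similar test, but it reverses one of the sequences, so its power is below $\alpha$ throughout $H_1$.

\subsection{Uniqueness, and Other Values of $\alpha$}

Call $f$ a \emph{boundary} if it is a Borel function on $[0,\infty)$ with $0\le f(x)\le x$. Applying all sign changes and permutations of the coordinates to $\{(x,y):x\ge0,\ f(x)<y\le x\}$ gives the region
\[
R_f:=\{(x,y):|x|\wedge|y|>f(|x|\vee|y|)\}.
\]
The class $\mathcal F$ of \citet{mc} consists of the nondecreasing boundaries. For a unit fraction $\alpha$, we have $R_{mm}=R_{f_{mm}}$, where
\[
f_{mm}(x):=\Psi^{-1}\bigl(\alpha\lfloor\Psi(x)/\alpha\rfloor\bigr).
\]

\begin{theorem}
\label{thm:unique}
Let $\alpha\in(0,1)$ and let $f$ be a boundary, not necessarily monotone. Then $R_f$ is similar if and only if $1/\alpha$ is an integer and $f=f_{mm}$ almost everywhere.
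\end{theorem}

If $f$ is nondecreasing, the exceptional set can contain only jump points of $f_{mm}$, because a monotone function that is almost everywhere constant on an open interval is constant there.

To see the idea, let $g$ be the boundary on the uniform scale and let $F$ be the distribution function of $g(W)$, with $W$ uniform. Similarity says that $F$ is $g$ shifted up by $\alpha$. But $F$ and $g$ are generalized inverses of each other, and inversion turns a vertical shift into a horizontal one, so $g$ is $F$ shifted right by $\alpha$. The graph of $g$ therefore repeats under translation by $(\alpha,\alpha)$ and starts with a flat piece of length $\alpha$. This is the staircase.

\section{\centering DISCUSSION}
\label{sec:discussion}

We have derived the similarity and minimax optimality of $R_{mm}$ from one classical identity, and its uniqueness from one inversion. Monotonicity of the boundary, which the earlier uniqueness theorems assume, turns out to be a consequence of similarity up to a null set.

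Uniqueness does depend on the form $R_f$, since any one-to-one pairing of the bins gives a similar test. We have not revisited the secondary results of \citet{mc} or their Bayes risk procedure. Nor does our argument bear on whether one should use a test that can reject arbitrarily near the origin; see \citet{pw} for that debate.

\appendix
\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:similar}]
Let $p_k:=\Pr(U\in B_k)$ and $q_k:=\Pr(V\in B_k)$. Each sequence sums to one. Independence and the identity behind Chebyshev's sum inequality \citep[Section~2.17]{hlp}, which is checked by expanding the products, give
\[
\beta_{R_{mm}}=\sum_{k=1}^m p_kq_k=\frac1m+\frac1m\sum_{j<k}(p_k-p_j)(q_k-q_j).
\]
The bins have equal length, so by \eqref{eq:density} one of the sequences is constant under $H_0$, and both are strictly increasing under $H_1$. The last sum is zero in the first case and positive in the second.
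\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimax}]
The origin is a limit of points of $H_1$, so by continuity every region $R$ of level $\alpha$ has $\inf_{H_1}\beta_R\le\beta_R(0,0)\le\alpha$. By Theorem~\ref{thm:similar}, $R_{mm}$ has level $\alpha$ and attains this bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Sufficiency follows from Theorem~\ref{thm:similar}, since $|X|\vee|Y|$ has a density. For necessity, suppose that $R_f$ is similar. Put $g:=\Psi\circ f\circ\Psi^{-1}$, so that $0\le g(u)\le u$ and the test rejects when $U\wedge V>g(U\vee V)$. Let $W$ be uniform on $[0,1)$, and let $F(t):=\Pr\{g(W)\le t\}$ for $t\in\mathbb R$.

\emph{Similarity.} For $u\neq v$,
\[
I\{u\wedge v>g(u\vee v)\}=I\{g(v)<u\}-I\{v\le g(u)\},
\]
because on the right the first indicator is one if $v<u$, and the second is zero if $v>u$. Take $\delta_y=0$, so that $V$ is uniform. The ties $U=V$ and $U=g(V)$ have probability zero, as $U$ has a density and is independent of $V$. Taking expectations gives $\alpha=E_{\delta_x}\{F(U)-g(U)\}$ for every $\delta_x$. By completeness,
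\begin{equation}
\label{eq:up}
F(u)=g(u)+\alpha
\end{equation}
for almost every $u\in[0,1)$. Redefine $g$ on a null set so that \eqref{eq:up} holds on all of $[0,1)$; this does not change $F$. Now $g=F-\alpha$ is nondecreasing, right-continuous and at most $1-\alpha$, and by right-continuity it is still nonnegative.

\emph{Inversion.} Fix $u\in[0,1)$. If $t<g(u)$, then $\{w:g(w)\le t\}\subset[0,u)$, so $F(t)\le u$. If $t>g(u)$, then $g\le t$ on $[0,u+\varepsilon]$ for some $\varepsilon>0$, so $F(t)>u$. Hence $\Pr\{F(W)\le u\}=g(u)$, and \eqref{eq:up} gives
\begin{equation}
\label{eq:shift}
g(u)=\Pr\{F(W)\le u\}=\Pr\{g(W)\le u-\alpha\}=F(u-\alpha).
\end{equation}
The right side is $0$ for $u<\alpha$, and by \eqref{eq:up} it is $g(u-\alpha)+\alpha$ for $u\ge\alpha$. Thus $g(u)=\alpha\lfloor u/\alpha\rfloor$, which says that $f=f_{mm}$ almost everywhere. Finally, $g\le1-\alpha$ gives $1=F(1-\alpha)=g(1-\alpha)+\alpha$, an integer multiple of $\alpha$.
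\end{proof}

\end{document}
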